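\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Positive cubature and the parameter count]{Positive cubature formulas on compact manifolds and the asymptotic parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}

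\begin{document}
\maketitle

\section*{Introduction}

This paper compares the number of nodes that a positive cubature formula of high degree needs with the number predicted by counting parameters.

Let $M$ be a compact connected Riemannian manifold of dimension $d$ without boundary, and let $\sigma=\rho\cdot\vol$ with $\rho$ continuous and positive. Write $E_\lambda$ for the real span of the Laplace eigenfunctions with eigenvalue at most $\lambda^2$. On a round sphere these are the spaces of polynomials of bounded degree. A \textit{positive cubature formula} for $E_\lambda$ consists of nodes $x_1,\dots,x_N\in M$ and weights $w_i>0$ such that
\[
\int_M P\,d\sigma=\sum_{i=1}^N w_iP(x_i)\qquad\text{for all }P\in E_\lambda.
\]
Let $N(\lambda)$ be the least possible number of nodes, and define the \textit{node ratio}
\[
\tau(M,\sigma):=\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\dim E_\lambda}.
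\]

Tchakaloff's theorem \cite{Tchakaloff} gives $\tau\le1$, or one node for each equation. However, a weighted node has $d+1$ parameters, so one expects $\tau\le 1/(d+1)$. In dimension one this is Gaussian quadrature. In higher dimensions the parameter count has been the benchmark at least since McLaren \cite{McLaren} used it to define the efficiency of a formula on the sphere. It is supported by many computations (see \cite{Lebedev,Womersley}), but it is a long-standing problem to prove that such formulas exist in high degree. We show that the prediction is correct up to a factor that tends to $1$ as the dimension grows.

\begin{maintheorem}\label{thmA}
Let $M$ and $\sigma$ be as above.
\begin{enumerate}
\item There is an absolute constant $d_0$ such that if $d\ge d_0$, then
\[
\tau(M,\sigma)\le\frac1{d-5\sqrt{d\log d}}.
\]
\item If $d=2$, then $\tau(M,\sigma)\le \frac{2}{\sqrt3\,\pi}<0.368$. If $d=3$, then $\tau(M,\sigma)\le\frac3{2\sqrt2\,\pi}<0.338$.
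\item For all densities $\rho$ outside a meagre subset of $C(M)$, we have $\tau(M,\sigma)\ge\frac1{d+1}$.
\end{enumerate}
\end{maintheorem}

Thus the best bound for $\tau$ that is valid throughout dimension $d$ is $(1+o(1))/d$. Part (3) is the standard dimension count (compare \cite{dDS}), and the content of the theorem lies in the upper bounds.

Applied to real projective space, Theorem~\ref{thmA} shortens Hilbert's identities. Let $w(d,s)$ be the least $N$ for which there are real linear forms $\ell_i$ with
\[
(x_0^2+\dots+x_d^2)^s=\ell_1^{2s}+\dots+\ell_N^{2s}.
\]
This is also the least $N$ such that Euclidean space of dimension $d+1$ embeds isometrically in $\ell^N_{2s}$. The problem of estimating it was studied by Reznick \cite{Reznick} and by Lyubich and Vaserstein \cite{LV}.

\begin{maintheorem}\label{thmB}
Fix $d\ge d_0$. As $s\to\infty$,
\[
w(d,s)\le\frac{1+o(1)}{d-5\sqrt{d\log d}}\binom{2s+d}{d}.
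\]
For ternary forms, $w(2,s)\le\big(\frac4{\sqrt3\,\pi}+o(1)\big)s^2$.
\end{maintheorem}

For comparison, Carath\'eodory's theorem gives $w(d,s)\le\binom{2s+d}d$, while for $s\ge3$ a general complex form of degree $2s$ needs $\lceil\frac1{d+1}\binom{2s+d}d\rceil$ summands \cite{AH}.

Earlier existence theorems have mostly concerned the order of growth in $\lambda$. Bondarenko, Radchenko and Viazovska \cite{BRV} obtained formulas with $O(\lambda^d)$ nodes and equal weights on spheres, and Gariboldi and Gigante \cite{GG} extended this to compact manifolds. Filbir and Mhaskar \cite{FM} constructed positive formulas on sufficiently dense sets of nodes. These results give no improvement on Tchakaloff's constant. Product Gauss formulas on $S^d$ have ratio $d!/2^d$, which is $1/2$ for $d=2$ and exceeds $1$ for $d\ge4$. Riener and Schweighofer \cite{RS} gained a constant factor for measures in the plane. On flat tori with constant density, dense lattice packings give very efficient formulas (see \cite{CL}), but this relies on the group structure. We know of no earlier proof that the node ratio of the round sphere $S^d$ tends to $0$ as $d\to\infty$.

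Our approach is to transplant a periodic formula from $\R^d$ to $M$ and then correct the error by moving the nodes. The obstruction to the correction is a space of trigonometric polynomials that are singular at every node. We show that if this space is small on average, then a few extra nodes remove it. In high dimensions a suitable periodic formula is supported on two translates of a random lattice. To analyze it we use the following two results.

\begin{theorem}[Siegel \cite{Siegel}, Rogers \cite{Rogers55}]\label{SR}
Let $\Lambda\subset\R^d$ be a Haar-random lattice of covolume $c$. If $1\le j\le d-1$ and $F\ge0$ is a Borel function on $(\R^d)^j$, then
\[
\E\sum_{\substack{u_1,\dots,u_j\in\Lambda\\ \text{linearly independent}}}F(u_1,\dots,u_j)=c^{-j}\int F.
\]
\end{theorem}

\begin{theorem}[Bobkov--Chistyakov \cite{BC}]\label{BC}
For a random vector $X$ in $\R^d$, let $m(X)$ be the essential supremum of its density. If $X_1,\dots,X_j$ are independent, then
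\[
m(X_1+\dots+X_j)^{-2/d}\ge\frac1e\sum_{i=1}^j m(X_i)^{-2/d}.
\]
\end{theorem}

\noindent Our bounds are asymptotically sharp in $d$, but they do not reach the parameter count in any fixed dimension $d\ge2$. So the following is not settled here.

\begin{question}
Is $\tau(M,\sigma)\le1/(d+1)$ for every $M$ and $\sigma$?
\end{question}

Periodic rules and their defects are the subject of \S1, and \S2 collects the facts that we need about $E_\lambda$. The transfer from $\R^d$ to $M$ is carried out in \S3. The high dimensional rules are constructed in \S4, where the proofs of Theorems~\ref{thmA} and~\ref{thmB} are completed.

\section{Periodic rules}

Throughout, $B\subset\R^d$ is the open unit ball, $|B|$ is its volume, and $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. A function is \textit{singular} at a point if both its value and its gradient vanish there. Given a lattice $L\subset\R^d$, we write
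\[
\Lambda:=\{\zeta\in\R^d\mid\zeta\cdot L\subset2\pi\Z\}\quad\text{and}\quad\mu:=|B|/\covol(\Lambda).
\]
So $\mu$ is the average number of points of $\Lambda$ in a translate of $B$.

\begin{definition}
A \textit{periodic rule} with period lattice $L$ is a union $\Gamma$ of finitely many cosets of $L$, together with $L$-periodic weights $w_\gamma>0$, such that for all $\zeta\in\Lambda\cap B$
\begin{equation}\label{eq:rule}
\frac1{\covol(L)}\sum_{\gamma\in\Gamma/L}w_\gamma e^{i\zeta\cdot\gamma}=
\begin{cases}1&\text{if }\zeta=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
We write $n:=|\Gamma/L|$ and call $n/\mu$ the \textit{cost} of the rule.
\end{definition}

As $\covol(L)\covol(\Lambda)=(2\pi)^d$, the number of points of $\Gamma$ per unit volume is
\begin{equation}\label{eq:density}
\frac n\mu\cdot\frac{|B|}{(2\pi)^d}.
\end{equation}

\begin{definition}
For a finite set $S\subset\R^d$, let $K(S)$ be the space of complex linear combinations of the functions $e^{i\zeta\cdot x}$, $\zeta\in S$, that are singular at every point of $\Gamma$. The \textit{windows} of the rule are the sets
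\[
S_\xi:=\{\zeta\in\Lambda\mid\xi+\zeta\in B\},\qquad\xi\in\R^d.
\]
The \textit{defect} $\kappa$ is the average of $\dim K(S_\xi)$ over $\xi\in\R^d/\Lambda$. The rule is \textit{regular} if $K(S_\xi)=0$ for every $\xi$.
\end{definition}

Note that $K(S+\zeta)=e^{i\zeta\cdot x}K(S)$, so $\dim K(S_\xi)$ is indeed $\Lambda$-periodic.

\begin{example}
If $\Lambda\cap B=\{0\}$, then $\Gamma=L$ with weights $\covol(L)$ is a periodic rule of cost $1/\mu$. The function $\sum c_\zeta e^{i\zeta\cdot x}$ is singular along $L$ exactly when $\sum c_\zeta=0$ and $\sum c_\zeta\zeta=0$. So this rule is regular if and only if every window is affinely independent.
\end{example}

\begin{example}\label{hex}
Let $\Lambda\subset\R^2$ be the hexagonal lattice whose two smallest distances are $2/\sqrt3$ and $2$. Distinct points of a window are at distance less than $2$, so a window is contained in the vertex set of an equilateral triangle. This gives a regular rule of cost $2/(\sqrt3\pi)$.
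\end{example}

\begin{example}\label{bcc}
Let $\Lambda\subset\R^3$ be the union of $\sqrt2\,\Z^3$ and its translate by $(1,1,1)/\sqrt2$. Its covolume is $\sqrt2$ and its smallest squared distances are $3/2$, $2$ and $4$. Only the first two occur in a window. Hence a window has at most two points in each coset of $\sqrt2\,\Z^3$, and any three of its points form an acute triangle. Four coplanar points never have the latter property. This gives a regular rule of cost $3/(2\sqrt2\pi)$.
\end{example}

\begin{proposition}\label{elem}
Every periodic rule has the following properties.
\begin{enumerate}
\item There are finitely many windows up to translation by $\Lambda$, and $\xi\mapsto\dim K(S_\xi)$ is Riemann integrable on $\R^d/\Lambda$.
\item If $\hat f\in C_c^\infty(B)$, then $\sum_{\gamma\in\Gamma}w_\gamma f(\gamma)=\int f$.
\item Suppose that the rule is regular. Let $f$ be a function of polynomial growth whose Fourier transform is supported in a compact subset of $B$. If $f$ is singular along $\Gamma$, then $f=0$.
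\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi$ in a bounded fundamental domain, $S_\xi$ is a subset of a fixed finite set, and it is locally constant away from finitely many spheres. This proves (1).

If $\hat f\in C^\infty_c(B)$, then Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{\ell\in L}f(x+\ell)e^{-i\xi\cdot(x+\ell)}=\frac1{\covol(L)}\sum_{\zeta\in S_\xi}\hat f(\xi+\zeta)e^{i\zeta\cdot x}.
\end{equation}
Taking $\xi=0$ and applying \eqref{eq:rule} gives (2).

For (3), suppose first that $\hat f\in C_c^\infty(B)$. The left side of \eqref{eq:poisson} is singular along $\Gamma$, so the right side lies in $K(S_\xi)=0$. This holds for all $\xi$, so $\hat f=0$. In general, choose $\psi$ with $\hat\psi\in C_c^\infty$ and $\psi(0)=1$. The first case applies to $f(x)\psi(\epsilon x)$ for all small $\epsilon>0$, and we let $\epsilon\to0$.
\end{proof}

Next we show that defect can be traded for nodes. Adding cosets of a sparse lattice is a familiar device in sampling theory (see \cite{Marzo}). Here we must also preserve \eqref{eq:rule} and keep the weights positive.

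\begin{proposition}\label{repair}
Given a periodic rule and $\epsilon>0$, there is a regular periodic rule of cost at most $(n+2\kappa)/\mu+\epsilon$.
\end{proposition}

\begin{proof}
Let $q$ be a large integer. The given rule is also a rule for the period lattice $L'=qL$, because its Fourier coefficients at the points of $q^{-1}\Lambda\setminus\Lambda$ vanish. Its windows for $L'$ are
\[
S'_\xi=\bigsqcup_{\theta}(\theta+S_{\xi+\theta}),
\]
where $\theta$ runs over representatives of $q^{-1}\Lambda/\Lambda$. Translation by $L$ preserves $K(S'_\xi)$, and decomposing into eigenspaces gives
\[
\dim K(S'_\xi)=\sum_\theta\dim K(S_{\xi+\theta}).
\]
This is $q^d$ times a Riemann sum for $\kappa$. By Proposition~\ref{elem}(1),
\[
D:=\max_\xi\dim K(S'_\xi)=q^d(\kappa+o(1))\qquad\text{as }q\to\infty.
\]
Up to multiplication by exponentials there are finitely many spaces $K(S'_\xi)$, and they consist of real analytic functions. So for general points $y_1,\dots,y_D\in(\R^d\setminus\Gamma)/L'$, evaluation at the $y_j$ is injective on every $K(S'_\xi)$.

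Let $W$ be the space of real trigonometric polynomials with frequencies in $S'_0=q^{-1}\Lambda\cap B$, and let $K_0=W\cap K(S'_0)$. By \eqref{eq:rule} every $f\in K_0$ has mean zero, so $K_0$ contains no nonzero nonnegative function. It follows that the point evaluations generate all of $K_0^*$ as a convex cone. By Carath\'eodory's theorem, the functional $f\mapsto-\sum_jf(y_j)$ on $K_0$ is a positive combination of at most $D$ evaluations. Points of $\Gamma$ can be omitted from this combination. Thus there are a set $Y\subset(\R^d\setminus\Gamma)/L'$ containing all the $y_j$, with $|Y|\le2D$, and numbers $c_y>0$ such that
\begin{equation}\label{eq:positive}
\sum_{y\in Y}c_yf(y)=0\qquad\text{for all }f\in K_0.
\end{equation}

Consider the smooth map with values in $W^*$ given by
\[
\Phi(a,x,b)(f)=\sum_{\gamma\in\Gamma/L'}a_\gamma f(x_\gamma)+\sum_{y\in Y}b_yf(y),
\]
near the point $a_\gamma=w_\gamma$, $x_\gamma=\gamma$, $b=0$. Since $w_\gamma\ne0$, the partial derivatives in $a$ and $x$ at this point span the annihilator of $K_0$. Evaluation on $Y$ is injective on $K_0$, so the full differential is surjective. By \eqref{eq:positive}, its kernel contains a vector with $b$-component $(c_y)$. The implicit function theorem gives a curve tangent to this vector along which $\Phi$ is constant.

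Moving a short distance along this curve makes all the weights positive, so we obtain a periodic rule for $L'$. For each window $S'_\xi$, the values and gradients at the $x_\gamma$ together with the values on $Y$ determine a trigonometric polynomial with frequencies in $S'_\xi$. Indeed, this is true at the starting point and it amounts to finitely many open conditions. So the new rule is regular, and its cost is at most $(q^dn+2D)/(q^d\mu)$.
\end{proof}

\section{Elementary properties of sums of eigenfunctions}

Let $\Delta\ge0$ be the Laplacian of $M$. Weyl's law states that
\begin{equation}\label{eq:weyl}
\dim E_\lambda\sim(2\pi)^{-d}|B|\vol(M)\lambda^d.
\end{equation}
Fix $0<\eta<1/2$ and a real even function $\varphi\in C_c^\infty((-1+\eta,1-\eta))$ that equals $1$ on $[-1+2\eta,1-2\eta]$. Set
\[
t:=\lambda/(1-2\eta),
\]
and let $G_t(x,y)$ be the kernel of $\varphi(\sqrt\Delta/t)$ with respect to $\vol$. Then
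\begin{equation}\label{eq:reproduce}
P(x)=\int_MG_t(x,y)P(y)\,d\vol(y)\qquad\text{for all }P\in E_\lambda.
\end{equation}
In this section and the next we assume $t\ge1$, and constants are independent of $t$ and $P$.

By \cite[Thm.~14.9]{Zworski}, $\varphi(\sqrt\Delta/t)$ is a semiclassical pseudodifferential operator of order $-\infty$, with parameter $1/t$ and principal symbol $\varphi(|\xi|_x)$. Here $|\xi|_x$ is the Riemannian norm on covectors. We use two standard consequences. First, for all $j$ and $A$,
\begin{equation}\label{eq:decay}
|\nabla_x^jG_t(x,y)|\le C_{j,A}\,t^{d+j}(1+t\dist(x,y))^{-A}.
\end{equation}
Second, work in a chart in which $d\vol=J(x)\,dx$, and suppose that $t\to\infty$ and $z_t\to z$. Then, locally uniformly in $u,v\in\R^d$,
\begin{equation}\label{eq:limit}
t^{-d}J(z)\,G_t(z_t+u/t,z_t+v/t)\to g_z(u-v),\qquad\text{where }\hat g_z(\xi)=\varphi(|\xi|_z).
\end{equation}

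Write $\|P\|_1$ for the $L^1$ norm with respect to $\vol$, and define
\[
P^\sharp(x):=t^d\int_M(1+t\dist(x,y))^{-d-1}|P(y)|\,d\vol(y).
\]

\begin{lemma}\label{majorant}
Let $P\in E_\lambda$.
\begin{enumerate}
\item $|\nabla^jP(y)|\le Ct^j(1+t\dist(x,y))^{d+1}P^\sharp(x)$ for $j\le2$ and all $x,y\in M$.
\item $\|P^\sharp\|_1\le C\|P\|_1$.
\item If every ball of radius $1/t$ contains a bounded number of the points $x_i$, then $t^{-d}\sum_iP^\sharp(x_i)\le C\|P\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:reproduce} and \eqref{eq:decay} we have $|\nabla^jP(y)|\le Ct^jP^\sharp(y)$. The triangle inequality gives
\[
P^\sharp(y)\le(1+t\dist(x,y))^{d+1}P^\sharp(x),
\]
which proves (1). Part (2) follows from Fubini's theorem. The last display also bounds $t^{-d}P^\sharp(x_i)$ by a constant times the integral of $P^\sharp$ over the ball of radius $1/t$ about $x_i$. These balls have bounded overlap, so (2) implies (3).
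\end{proof}

The lower bound in Theorem~\ref{thmA} needs none of this.

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
Suppose that $(d+1)N<\dim E_\lambda$. By Sard's theorem, the image of the map $(M\times\R)^N\to E_\lambda^*$ given by weighted evaluation is a countable union of compact null sets. Hence it is meagre. The map $C(M)\to E_\lambda^*$ given by integration is linear, continuous and surjective, so it is open, and the preimage of a meagre set is meagre. There are only countably many spaces $E_\lambda$, and the result follows.
\end{proof}

\section{The asymptotic number of nodes on a compact manifold}

We now show that every periodic rule bounds the node ratio of every manifold of the same dimension.

\begin{theorem}\label{transfer}
If $\R^d$ has a periodic rule with invariants $n$, $\mu$ and $\kappa$, then
\[
\tau(M,\sigma)\le\frac{n+2\kappa}\mu.
\]
\end{theorem}

By Proposition~\ref{repair} it is enough to treat regular rules. We shrink the rule by a factor of $t$ and place copies of it in coordinate charts. There are then three steps:
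\begin{itemize}
\item the resulting formula is almost exact (Lemma~\ref{error});
\item the values and gradients at its nodes control the $L^1$ norm on $E_\lambda$ (Lemma~\ref{sampling});
\item a small change of the nodes and weights makes the formula exact.
\end{itemize}

\medskip
\noindent\textbf{Setup.} Fix a regular rule $(\Gamma,w)$, and let $\eta$, $\varphi$ and $t$ be as in \S2. Choose charts $U_1,\dots,U_p$ and a continuous partition of unity $\chi_1,\dots,\chi_p$, with $\supp\chi_a$ compact in $U_a$, such that in each chart
\[
|\xi|_x\ge(1-\eta)|\xi|\quad\text{and}\quad J_a(x)\ge1-\eta,
\]
and such that $\sum_a\vol(\supp\chi_a)\le(1+\eta)\vol(M)$. Here $d\vol=J_a\,dx$. To obtain these, slightly thicken the simplices of a fine triangulation and use normal coordinates. The first inequality ensures that the functions in \eqref{eq:limit} satisfy $\hat g_z\in C_c^\infty(B)$.

The nodes are indexed by the pairs $i=(a,\gamma)$ with $\gamma\in\Gamma$ for which $\gamma/t$ is the coordinate of a point $x_i\in U_a$ with $\chi_a(x_i)>0$. We give $x_i$ the weight $t^{-d}w_i$, where
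\[
w_i:=w_\gamma\cdot(\chi_a\rho J_a)(x_i).
\]
Call $i$ \textit{active} if $\chi_a(x_i)\ge1/(2p)$. The $w_i$ are bounded above, and there is a constant $w_{\min}>0$ with $w_i\ge w_{\min}$ for all active $i$. The nodes satisfy the hypothesis of Lemma~\ref{majorant}(3). By \eqref{eq:density} and \eqref{eq:weyl}, their number $N_t$ satisfies
\begin{equation}\label{eq:count}
\limsup_{\lambda\to\infty}\frac{N_t}{\dim E_\lambda}\le\frac n\mu\cdot\frac{1+\eta}{(1-\eta)(1-2\eta)^d}.
\end{equation}

\begin{lemma}\label{error}
There are numbers $\epsilon_t\to0$ such that for all $P\in E_\lambda$,
\[
\Big|t^{-d}\sum_iw_iP(x_i)-\int_MP\,d\sigma\Big|\le\epsilon_t\|P\|_1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:reproduce} it suffices to show, for each $a$, that
\begin{equation}\label{eq:localerror}
t^{-d}\sum_{i=(a,\gamma)}w_iG_t(x_i,y)-\int_M\chi_a(x)G_t(x,y)\,d\sigma(x)
\end{equation}
tends to $0$ uniformly in $y$. By compactness we may check this along a sequence $t\to\infty$ with $y=z_t\to z$. If $z\notin\supp\chi_a$, then both terms tend to $0$ by \eqref{eq:decay}.

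Otherwise we work in $U_a$ and pass to a subsequence along which $tz_t$ converges to some $b$ modulo $L$. By \eqref{eq:limit} and dominated convergence, justified by \eqref{eq:decay}, the expression \eqref{eq:localerror} tends to
\[
\chi_a(z)\rho(z)\Big(\sum_{\gamma\in\Gamma}w_\gamma g_z(\gamma-b)-\int g_z\Big).
\]
This is zero by Proposition~\ref{elem}(2).
\end{proof}

The next lemma is proved by the method of weak limits, which goes back to Beurling \cite{Beurling}. Put $D_i(P):=|P(x_i)|+t^{-1}|\nabla P(x_i)|$.

\begin{lemma}\label{sampling}
For all sufficiently large $t$ and all $P\in E_\lambda$,
\[
\|P\|_1\le Ct^{-d}\sum_{i\text{ active}}D_i(P).
\]
\end{lemma}

\begin{proof}
Let $\delta>0$. We claim that there is an $R$ such that for all $t\ge R$, $x\in M$ and $P\in E_\lambda$,
\begin{equation}\label{eq:local}
|P(x)|\le\delta P^\sharp(x)+R\sum_{\substack{i\text{ active}\\ \dist(x,x_i)\le R/t}}D_i(P).
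\end{equation}
Given the claim, we integrate over $x$. If $\delta$ is small enough, Lemma~\ref{majorant}(2) allows us to absorb the first term into the left side, and the lemma follows.

Suppose that the claim fails. Then there is a sequence $R\to\infty$, with $t\ge R$, points $z_t$ and functions $P_t$ violating \eqref{eq:local}. Normalize so that $P_t^\sharp(z_t)=1$. Then $\delta<|P_t(z_t)|\le C$, and the sum in \eqref{eq:local} is at most $C/R$. After passing to a subsequence, $z_t\to z$. Choose $a$ with $\chi_a(z)\ge1/p$, so that all nodes of the chart $U_a$ in a fixed neighborhood of $z$ are active. We work in this chart, and we may assume that $tz_t\to b$ modulo $L$.

By Lemma~\ref{majorant}(1), the functions $u\mapsto P_t(z_t+u/t)$ are bounded in $C^2$ on compact sets. So a subsequence converges locally in $C^1$ to a function $f$ with $|f(u)|\le C(1+|u|)^{d+1}$. We have $|f(0)|\ge\delta$, and $f$ is singular along $\Gamma-b$.

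Now pass to the limit in \eqref{eq:reproduce} using \eqref{eq:limit}. Dominated convergence applies by Lemma~\ref{majorant}(1) and by \eqref{eq:decay} with $A=2d+2$. We obtain $f=g_z*f$, so $\hat f$ is supported in a compact subset of $B$. Proposition~\ref{elem}(3), applied to a translate of $f$, gives $f=0$. This is a contradiction.
\end{proof}

The last step is Graves's iteration \cite{Graves}, with constants independent of $t$.

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $\mathcal U$ be the space of families $u=(\alpha_i,v_i)$, indexed by the active $i$, with $\alpha_i\in\R$ and $v_i\in T_{x_i}M$. Give it the norm $\|u\|=\max_i\max(|\alpha_i|,|v_i|)$, and set $\alpha_i=0$ and $v_i=0$ for inactive $i$. Give $E_\lambda^*$ the norm dual to $\|\cdot\|_1$. Define $F\colon\mathcal U\to E_\lambda^*$ by
\[
F(u)(P):=t^{-d}\sum_i(w_i+\alpha_i)\,P\big(\exp_{x_i}(v_i/t)\big)-\int_MP\,d\sigma.
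\]
Lemma~\ref{error} says that $\|F(0)\|\le\epsilon_t$.

The differential of $F$ at $0$ is
\[
(Tu)(P)=t^{-d}\sum_i\big(\alpha_iP(x_i)+t^{-1}w_i\langle\nabla P(x_i),v_i\rangle\big).
\]
By Lemma~\ref{sampling} and the bound $w_i\ge w_{\min}$, there is a constant $C_1$ such that
\[
\|P\|_1\le C_1\max_{\|u\|\le1}(Tu)(P).
\]
By the separation theorem for convex sets, every $\ell\in E^*_\lambda$ is therefore of the form $Tu$ with $\|u\|\le C_1\|\ell\|$.

By Lemma~\ref{majorant}(1), the second derivatives of $(\alpha,v)\mapsto(w_i+\alpha)P(\exp_{x_i}(v/t))$ are bounded by $CP^\sharp(x_i)$ when $|\alpha|,|v|\le1$. Summing with Lemma~\ref{majorant}(3), we get a constant $C_2$ such that
\begin{equation}\label{eq:taylor}
\|F(u')-F(u)-T(u'-u)\|\le C_2r\|u'-u\|\qquad\text{whenever }\|u\|,\|u'\|\le r\le1.
\end{equation}

Fix $r>0$ smaller than $1$, $w_{\min}$ and $1/(2C_1C_2)$. Let $t$ be so large that $2C_1\epsilon_t\le r$. Starting from $u_0=0$, choose $u_{j+1}$ with
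\[
T(u_{j+1}-u_j)=-F(u_j)\quad\text{and}\quad\|u_{j+1}-u_j\|\le C_1\|F(u_j)\|.
\]
Induction and \eqref{eq:taylor} give $\|u_j\|\le(1-2^{-j})r$ and $\|F(u_j)\|\le2^{-j}\epsilon_t$. So the $u_j$ converge to a zero of $F$ of norm at most $r<w_{\min}$. This zero is a positive cubature formula with at most $N_t$ nodes. Finally, we let $\eta\to0$ in \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Apply Theorem~\ref{transfer} to Examples~\ref{hex} and~\ref{bcc}.
\end{proof}

\section{Periodic rules from random lattices}

We want a rule with $n=2$, with $\mu$ slightly less than $2d$, and with small defect. A random lattice of this density has slightly fewer than $d$ pairs $\pm v$ of nonzero vectors in $B$. If these are linearly independent, then a second coset of $L$ can be placed so as to cancel all of the corresponding Fourier coefficients. So we begin by showing that linear dependencies are rare. Estimates of this kind originate with Rogers \cite{Rogers56}; see Kim \cite{Kim} for sets of volume proportional to $d$.

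Let $1\le\mu\le2d$. Let $\Lambda$ be a Haar-random lattice of covolume $|B|/\mu$, and let $\xi$ be uniformly distributed in $\R^d/\Lambda$. Let $B^+$ be the set of nonzero points of $B$ whose first nonzero coordinate is positive. Set
\[
V:=\Lambda\cap B^+,\qquad Y_\xi:=(\xi+\Lambda)\cap B,\qquad X:=(V\times\{0\})\cup(Y_\xi\times\{1\})\subset\R^{d+1}.
\]
A \textit{small circuit} is a minimal linearly dependent subset of $X$ with at most $d-1$ elements. Let $Z(\xi)$ be the number of small circuits.

\begin{lemma}\label{circuits}
There are absolute constants $C,c>0$ such that $\E Z\le Ce^{-cd}$.
\end{lemma}

\begin{proof}
Consider an ordered small circuit $(z_1,\varepsilon_1),\dots,(z_j,\varepsilon_j)$, where $\varepsilon\in\{0,1\}^j$. Since $X$ is contained in a lattice in $\R^{d+1}$, the circuit satisfies a relation given by a primitive vector $a\in\Z^j$. All entries of $a$ are nonzero, and $a\cdot\varepsilon=0$. The elements of $X$ are nonzero and distinct up to sign, so
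\[
|a|^2\ge\max(3,j).
\]

Fix $j$, $\varepsilon$ and $a$. Choose a basis $b_1,\dots,b_j$ of $\Z^j$ with $a\cdot b_j=1$ and $a\cdot b_l=0$ for $l<j$. If $\varepsilon\ne0$, then $\varepsilon$ is primitive, and we take $b_1=\varepsilon$. The substitution $z_i=\sum_l(b_l)_iu_l$ preserves volume on $(\R^d)^j$, and $u_j=\sum a_iz_i$.

For a circuit of the given type we have $u_j=0$. If $\varepsilon=0$, then $u_1,\dots,u_{j-1}$ are linearly independent vectors of $\Lambda$. If $\varepsilon\neq0$, then $u_1\in\xi+\Lambda$, and $u_2,\dots,u_{j-1}$ are linearly independent vectors of $\Lambda$. In either case, averaging over $\xi$ and applying Theorem~\ref{SR} bounds the expected number of these ordered circuits by $(\mu/|B|)^{j-1}h(0)$, where
\[
h(u_j):=\int\prod_{i=1}^j\mathbf 1_B(z_i)\,du_1\cdots du_{j-1}.
\]
Now $h/|B|^j$ is the density of $\sum a_iU_i$, where the $U_i$ are independent and uniform in $B$. Since $B$ is open, $h$ is lower semicontinuous, so $h(0)$ is at most its essential supremum. We have $m(a_iU_i)=|a_i|^{-d}|B|^{-1}$, and Theorem~\ref{BC} gives
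\[
h(0)\le|B|^{j-1}(e/|a|^2)^{d/2}.
\]
Summing over $\varepsilon$ and dividing by the number of orderings, we obtain
\begin{equation}\label{eq:sum}
\E Z\le\sum_{j=2}^{d-1}\frac{(4d)^j}{j!}\sum_{\substack{a\in(\Z\setminus0)^j\\|a|^2\ge3}}\Big(\frac e{|a|^2}\Big)^{d/2}.
\end{equation}

Let $R_0=2e^5\sqrt{8\pi}$. The terms with $|a|<R_0$ have $j<R_0^2$, and their number is bounded independently of $d$. Together they contribute at most $d^{O(1)}(e/3)^{d/2}$.

For the remaining terms, $|a|\ge R_j:=\max(R_0,\sqrt j)$. Assign to each $a\in(\Z\setminus0)^j$ the unit lattice cube whose farthest vertex from the origin is $a$. This shows that the number of such $a$ with $|a|\le R$ is at most the volume of a ball of radius $R$ in $\R^j$, which is at most $(2\pi eR^2/j)^{j/2}$. As $j\le d-1$, summing over dyadic shells gives
\[
\sum_{|a|\ge R_j}|a|^{-d}\le\Big(\frac{8\pi eR_j^2}j\Big)^{j/2}R_j^{-d}\sum_{l\ge0}2^{l(j-d)}\le C(8\pi e)^{d/2}R_0^{-d}.
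\]
Here we used that $(R_j^2/j)^{j/2}$ is bounded, since it equals $1$ for $j\ge R_0^2$. So these terms contribute at most $Ce^{4d}e^{d/2}(8\pi e)^{d/2}R_0^{-d}=C2^{-d}$ to \eqref{eq:sum}.
\end{proof}

\begin{proposition}\label{tworule}
Let $d$ be sufficiently large and set $k=\lceil2\sqrt{d\log d}\rceil$. Then $\R^d$ has a periodic rule with $n=2$, $\mu=2d-4k$ and $\kappa=O(d^{-5})$.
\end{proposition}

\begin{proof}
We first choose the lattice. Let $I(\xi)$ be the number of ordered affinely independent $k$-tuples in $Y_\xi$, and let $I'$ be the number of ordered linearly independent $k$-tuples in $V$. Theorem~\ref{SR} gives $\E I=\mu^k$ and $\E I'=(\mu/2)^k$. Denote averages over $\xi$ by a bar. By Lemma~\ref{circuits} and Markov's inequality, we can fix $\Lambda$ so that
\begin{equation}\label{eq:markov}
\overline Z\le4Ce^{-cd}<1,\qquad\overline I\le4(2d-4k)^k,\qquad I'\le4(d-2k)^k.
\end{equation}

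A small circuit inside $V\times\{0\}$ would be counted for every $\xi$, so there is none. Thus every subset of $V$ with at most $d-1$ elements is linearly independent. If $|V|\ge d-2$, then $I'\ge(d-1-k)^k$. This contradicts \eqref{eq:markov} for large $d$, because $k^2/d\to\infty$. So $V$ is linearly independent and $|V|\le d-3$. Consequently
\[
\mathcal A:=\{x\in\R^d\mid v\cdot x=\pi\text{ for all }v\in V\}
\]
is an affine space of positive dimension. Let $L$ be the lattice with dual $\Lambda$, as in \S1. For $x\in\mathcal A\setminus L$, take
\[
\Gamma=L\cup(x+L),\qquad w_\gamma=\covol(L)/2.
\]
This satisfies \eqref{eq:rule}, since $1+e^{\pm iv\cdot x}=0$ for $v\in V$.

It remains to bound the defect. The dimension of $K(S_\xi)$ is the dimension of the space of linear relations among the row vectors
\begin{equation}\label{eq:rows}
\big(1,\ y,\ e^{iy\cdot x},\ e^{iy\cdot x}y\big)\in\mathbb C^{2d+2},\qquad y\in Y_\xi.
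\end{equation}
Every small circuit involves a point of $Y_\xi$. Delete one such point for each small circuit, and call the remaining set $Y'$. Any $d-1$ or fewer points of $Y'$ are affinely independent. Moreover, as $|V|+2\le d-1$, no two points of $Y'$ differ by an element of the span of $V$. Let $Y''\subset Y'$ be a subset with $\min(|Y'|,2d-2)$ elements.

We claim that the rows \eqref{eq:rows} with $y\in Y''$ are independent for almost every $x\in\mathcal A$. Choose $u\in V^\perp$ such that the numbers $y\cdot u$, $y\in Y''$, are distinct. Choose a real number $\beta$ different from all of them, such that each of the sets
\[
Y_-=\{y\in Y''\mid y\cdot u<\beta\}\quad\text{and}\quad Y_+=\{y\in Y''\mid y\cdot u>\beta\}
\]
has at most $d-1$ elements. Fix $x_0\in\mathcal A$ and substitute the complex point $x=x_0-iru$, with $r>0$. Divide the last $d+1$ columns by $e^{r\beta}$, and divide the row of each $y\in Y_+$ by $e^{r(y\cdot u-\beta)}$. As $r\to\infty$, the rows converge to
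\[
(1,y,0,0)\ \text{ for }y\in Y_-\qquad\text{and}\qquad e^{iy\cdot x_0}(0,0,1,y)\ \text{ for }y\in Y_+.
\]
These are independent, because $Y_-$ and $Y_+$ are affinely independent. So some maximal minor is a nonzero entire function on the complexification of $\mathcal A$. Its zeros in $\mathcal A$ form a null set, which proves the claim.

The numbers $\dim K(S_\xi)$, $Z(\xi)$ and $I(\xi)$ depend on $\xi$ only through the window $S_\xi$ up to translation, and we can choose $Y'$ and $Y''$ accordingly. There are finitely many such windows, so a single $x\in\mathcal A\setminus L$ works for all $\xi$. For this $x$,
\[
\dim K(S_\xi)\le|Y_\xi|-|Y''|\le Z(\xi)+\max(0,|Y'|-2d+2).
\]
If $|Y'|>2d-2$, then counting ordered $k$-tuples in $Y'$ gives $I(\xi)\ge|Y'|(2d-k)^{k-1}$. Hence in all cases the last term is at most $I(\xi)/(2d-k)^{k-1}$. Averaging over $\xi$ and using \eqref{eq:markov},
\[
\kappa\le4Ce^{-cd}+8d\Big(\frac{2d-4k}{2d-k}\Big)^k\le4Ce^{-cd}+8d\,e^{-3k^2/(2d)}=O(d^{-5}).\qedhere
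\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
By Theorem~\ref{transfer} and Proposition~\ref{tworule},
\[
\tau(M,\sigma)\le\frac{1+O(d^{-5})}{d-2\lceil2\sqrt{d\log d}\rceil}.
\]
The implied constant is absolute, so this is at most $1/(d-5\sqrt{d\log d})$ for all $d$ larger than an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M=S^d/\{\pm1\}$ with its round metric and volume, and let $\lambda^2=2s(2s+d-1)$. Then $E_\lambda$ is the space of forms of degree $2s$ in $d+1$ variables, which has dimension $\binom{2s+d}d$. Apply a positive cubature formula with nodes $\pm y_i$ to the form $y\mapsto(x\cdot y)^{2s}$. By rotation invariance there is a constant $c>0$ such that
\[
\sum_iw_i(x\cdot y_i)^{2s}=\int_M(x\cdot y)^{2s}\,d\vol(y)=c\,|x|^{2s}.
\]
The weights are positive, so the factors $w_i/c$ can be absorbed into real linear forms. Thus $w(d,s)\le N(\lambda)$, and both statements follow from Theorem~\ref{thmA}.
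\end{proof}

\end{document}
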